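# A unit-weight parton shower for the four-jet matrix elements, complete to any fixed order in $1/N_C$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Event generators that start a parton shower from the matrix elements for $e^+e^-\to q\bar qgg$ and $e^+e^-\to q\bar qQ\bar Q$ share the colour interference among the leading colour flows and then discard it. With time-independent emission rates, this leaves an error of order $1/N_C^2$ whatever shares are chosen. We construct a dipole shower that removes the error by a veto alone, so that all events have unit weight. For any fixed $p$ and collinear cut-off, it reproduces the exclusive distribution of energy-ordered soft gluons, virtual colour exchange included, up to ${\cal O}(1/N_C^{p+1})$. Its cost per trial emission is polynomial in the multiplicity. The case $p=2$ is complete at next-to-leading colour. In the angular-ordered limit the colour factors are exact at $N_C=3$. All results are analytic.

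---

Much of the Higgs programme of a future $e^+e^-$ collider rests on four-jet final states. The signal $e^+e^-\to HZ\to4$ jets consists of two colour singlets, whereas the main QCD background, $e^+e^-\to q\bar qgg$, is a single colour-connected system. The soft radiation between the jets therefore helps to separate them, provided that Monte Carlo (MC) programs describe it correctly.

Moretti [1] showed that this background changes appreciably when the parton shower (PS) of HERWIG [2] is started from the four-parton matrix elements (MEs) rather than the three-parton ones. Such an interface needs a positive weight for each colour flow, although the interference between flows has no definite sign. For the two gluon orderings, with partial amplitudes $M_\pm$, the choice made there (see also [3]) is

$$
N_\pm=\frac{N_C}{4}(N_C^2-1)\left(|M_\pm|^2-\frac{1}{N_C^2}\,\frac{|M_\pm|^2\,|M_++M_-|^2}{|M_+|^2+|M_-|^2}\right).\tag{1}
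$$

The sum $N_++N_-$ is the exact ME. Once a flow has been chosen, however, the interference plays no further part. The combination of MEs and PS has since advanced greatly [4], but general-purpose programs still assign flows in essentially this way [5]. For one four-jet radiation probability, full colour was recently found to differ from a planar shower by about 5% [6].

Several methods go beyond leading colour. The schemes of Refs. [7,8] are fast and keep unit weights, but they miss $1/N_C^2$ terms, notably in non-global logarithms [9] and in events with four or more hard partons. Colour ME corrections [10] treat the first real emissions exactly but omit colour-changing virtual exchange. The Nagy–Soper shower [11] and CVolver [12,13] are systematic in $1/N_C$, at the price of weights of either sign. The Langevin method [14] gives full-colour results for selected observables, not exclusive events. Finally, exact unit-weight events can be obtained by evolving the whole colour state, whose size grows exponentially with the multiplicity [6,15]. That state has been compressed into a tensor network, with an error assessed numerically [6], and placed on a quantum processor [16].

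This note gives a classical algorithm that combines unit weights, polynomial cost and completeness to any fixed order in $1/N_C$. To our knowledge, no earlier shower has all three properties. It starts from the weights (1), but keeps the interference and lets it determine the veto probability of every later emission.

We first fix the framework, which is the soft-gluon evolution of Refs. [12,17]. The hard partons are massless and outgoing, with given momenta and helicities and colour amplitude $\psi_0$. Gluons are strongly ordered in their energy $\omega$, and we evolve in $t=(\alpha_sN_C/\pi)\ln(\sqrt s/\omega)$ from $0$ to $T$. Throughout, $z\equiv1/N_C$, and expansions in $z$ are at fixed $T$.

Let $x$ denote the direction $n$ and the helicity of a gluon, and let $dx=\frac12\sum_{\rm hel}d\Omega/4\pi$. As in Refs. [6,16], directions within an angle $\delta$ of any parton already present are excluded, in both real and virtual terms. The hard partons are also more than $\delta$ apart. With $j_i=n_i\cdot\epsilon^*/(1-n_i\cdot n)$, the emission and virtual operators are

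$$
J(x)=\sqrt{2z}\,\sum_i j_i(x)\,{\bf T}_i,\qquad \Gamma=\int dx\,J^\dagger(x)J(x).\tag{2}
$$

The exact probability density of a history $h=(t_1,x_1,\dots,t_k,x_k)$ is

$$
P(h)=\frac{\|V(h)\psi_0\|^2}{\|\psi_0\|^2},\qquad V(h)=e^{-\Gamma(T-t_k)/2}J(x_k)\cdots J(x_1)\,e^{-\Gamma t_1/2}.\tag{3}
$$

A flow $\gamma$ joins the colour ends of the partons to their anticolour ends by $\ell$ lines. Its tensor $|\gamma\rangle$ is the corresponding product of strings and traces of the matrices $\tau^A=\sqrt2\,t^A$, multiplied by $z^{\ell/2}$. For a line $e=(il)$ we define

$$
j_e=j_i-j_l,\qquad W_e=|j_e|^2=\frac{1-n_i\cdot n_l}{(1-n_i\cdot n)(1-n_l\cdot n)},\qquad Y_e=\int dx\,W_e .
$$

The sums over the lines of $\gamma$ are called $W_\gamma$ and $Y_\gamma$. Let $\gamma+e$ be the flow with a new gluon inserted in $e$. Let $\gamma_{ef}$ be the flow obtained by a *swap*, that is, by exchanging the anticolour ends of $e$ and $f$. The Fierz identity gives

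$$
J|\gamma\rangle=\sum_e j_e|\gamma+e\rangle,\qquad
\Gamma|\gamma\rangle=(Y_\gamma-z^2Y_0)|\gamma\rangle+z\sum_{e<f}X_{ef}|\gamma_{ef}\rangle .\tag{4}
$$

Here $X_{ef}=2\,{\rm Re}\int dx\,j_ej_f^*$, and $Y_0=\int dx\,|\sum_ej_e|^2$ does not depend on the flow. We store vectors as formal sums of flows and let eq. (4) define $J$ and $\Gamma$ on such sums. Scalar products always refer to the tensors.

Let $\Delta(\gamma,\gamma')$ be the least number of swaps that turns $\gamma$ into $\gamma'$. The scalar product is then [12,13]

$$
\langle\gamma'|\gamma\rangle=\Big(\gamma'\Big|\prod_g\Pi_g\Big|\gamma\Big),\qquad(\gamma'|\gamma)=z^{\Delta(\gamma,\gamma')}.\tag{5}
$$

The projector $\Pi_g$ gives zero if gluon $g$ is joined to itself. Otherwise it gives $\gamma-z\gamma_{ef}$, where $e$ and $f$ are the two lines at $g$.

We call a vector *centred* on $\sigma$ if it equals $|\sigma\rangle+{\cal O}(z)$ and the coefficient of each flow $\gamma$ is ${\cal O}(z^{\Delta(\sigma,\gamma)})$. The hard amplitudes that we consider have the form

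$$
\psi_0=\sum_\sigma M_\sigma u_\sigma ,\tag{6}
$$

with $M_\sigma$ independent of $z$ and $u_\sigma$ centred on $\sigma$. For $q\bar q$ plus any number of gluons, $u_\sigma=|\sigma\rangle$. For four quarks, $u_\sigma=|\sigma\rangle-z|\sigma'\rangle$, where $\sigma'$ is the other pairing. The sum then has one term for distinct flavours and two for identical ones.

It is instructive to see why no adjustment of eq. (1) is enough. Label the gluons 1 and 2, the quark 3 and the antiquark 4. The flow $+$ has the lines $(31),(12),(24)$, and the flow $-$ has 1 and 2 interchanged. A third flow $L$, with lines $(34),(12),(21)$, has the gluons in a singlet [18]. With $\Gamma'=\Gamma+z^2Y_0$, eq. (4) reads

$$
\Gamma'|\pm\rangle=Y_\pm|\pm\rangle+z(Y_L-Y_\mp)|L\rangle,\qquad
\Gamma'|L\rangle=Y_L|L\rangle+z(Y_+-Y_-)\big(|+\rangle-|-\rangle\big).\tag{7}
$$

When $Y_+$, $Y_-$ and $Y_L$ are distinct, the eigenvalues of $\Gamma$ differ from them by ${\cal O}(z^2)$. To first order in $z$, the third eigenvector is

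$$
|L\rangle+z(Y_+-Y_-)\left(\frac{|+\rangle}{Y_L-Y_+}-\frac{|-\rangle}{Y_L-Y_-}\right).
$$

Since $\langle\pm|L\rangle=z+{\cal O}(z^3)$, the probability of no emission contains the term

$$
z^2\,\frac{|rM_++M_-/r|^2}{|M_+|^2+|M_-|^2}\;e^{-Y_LT},\qquad r=\frac{Y_L-Y_-}{Y_L-Y_+}.\tag{8}
$$

Now take any shower that selects $+$ or $-$ and then radiates at a time-independent total rate $Y_\pm+{\cal O}(z^2)$. Through order $z^2$ it produces only the functions $e^{-Y_\pm T}$ and $Te^{-Y_\pm T}$. It therefore misses (8), however the interference is shared.

The new algorithm carries an ordinary flow $\sigma$ together with two vectors, $a$ and $b$. For each $\sigma$ with $M_\sigma\neq0$, their initial values and the weight of the flow are

$$
a=u_\sigma,\qquad b=\sum_{\sigma'}\mu_{\sigma\sigma'}u_{\sigma'},\qquad
\mu_{\sigma\sigma'}=\frac{2M_\sigma^*M_{\sigma'}}{|M_\sigma|^2+|M_{\sigma'}|^2},\qquad
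w_\sigma=|M_\sigma|^2\,{\rm Re}\langle b|a\rangle .\tag{9}
$$

Note that $|\mu_{\sigma\sigma'}|\le1$ and $\mu_{\sigma\sigma}=1$. Adding the terms $(\sigma,\sigma')$ and $(\sigma',\sigma)$ shows that, for any Hermitian operator $O$,

$$
\sum_\sigma|M_\sigma|^2\,{\rm Re}\langle b|O|a\rangle=\langle\psi_0|O|\psi_0\rangle .\tag{10}
$$

For $q\bar qgg$ one has $\langle\pm|\pm\rangle=(1-z^2)^2$ and $\langle+|-\rangle=-z^2(1-z^2)$. Hence $w_\pm=4z^3N_\pm$, and eq. (1) is recovered for each helicity configuration.

Next we divide the current among the lines $d$ of $\sigma$:

$$
J_d|\gamma\rangle=\sum_{e\in\gamma}\lambda_{de}\,j_e\,|\gamma+e\rangle .\tag{11}
$$

If $e$ is itself a line of $\sigma$, then $\lambda_{ee}=1$. Otherwise, let $d'$ and $d''$ be the lines of $\sigma$ that have the same colour end and the same anticolour end as $e$, respectively. We set $\lambda_{d'e}=W_{d'}/(W_{d'}+W_{d''})$ and $\lambda_{d''e}=1-\lambda_{d'e}$. All other $\lambda_{de}$ vanish. It follows that $\sum_dJ_d=J$ and $J_d|\sigma\rangle=j_d|\sigma+d\rangle$.

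For a chosen order $p$, an event is generated as follows.

1. Generate the hard momenta and helicities from the exact ME. Select $\sigma$ with probability proportional to $\max(w_\sigma,0)$, and set $a$ and $b$ by eq. (9).

2. Let each line $d$ of $\sigma$ produce trial gluons at the rate $2W_d\,dx\,dt$. Over a time $t'$ without an accepted emission, multiply both $a$ and $b$ by $\exp[-t'(\Gamma-Y_\sigma)/2]$.

3. For each trial, form $a'=J_da/j_d$ and $b'=Jb/j_d$, and compute
$$
v=\left[\frac{F'}{F}\right]_p,\qquad F={\rm Re}\langle b|a\rangle,\qquad F'={\rm Re}\langle b'|a'\rangle .\tag{12}
$$
Here $[\cdots]_p$ is the Taylor polynomial of degree $p$ in $z$, evaluated at the physical $N_C$. If $v$ lies outside $[0,2]$, replace it by the nearer end point.

4. Accept the trial with probability $v/2$. On acceptance, replace $(\sigma,a,b)$ by $(\sigma+d,a',b')$. Continue until $t=T$.

For $p=0$ this is the leading-colour dipole shower. At every $p$, the flow $\sigma$ changes only by gluon insertions, so it can be passed to a standard hadronisation model. Let $P_p$ be the resulting distribution of histories. Our result consists of four statements.

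**(i)** All events have unit weight, and the hard partons follow the exact ME.

**(ii)** For fixed hard process, $\delta$, $T$ and $p$, there is a constant $C$ such that, for all $N_C$ and every set $E$ of histories,
$$
|P_p(E)-P(E)|\le C/N_C^{\,p+1}.\tag{13}
$$
If $p$ is even and there are no identical quarks, the power is $p+2$.

**(iii)** With $\ell$ colour lines present, the shower needs ${\cal O}(\ell^{2p})$ stored numbers and ${\cal O}(\ell^{2p+1})$ operations per trial, given the dipole integrals $Y_{il}$ and the hard amplitudes.

**(iv)** For $p\ge2$ and every $N_C\ge2$, emissions strongly ordered in angle have $v=1-1/N_C^2$ if they come from a quark or antiquark jet, and $v=1$ if they come from a gluon jet. These are the exact colour factors $C_F$ and $C_A$.

Statement (i) holds by construction, since $\sum_\sigma w_\sigma=\|\psi_0\|^2>0$ by eq. (10).

To prove (ii), supplement $h$ with the initial flow $\sigma_0$ and the emitting lines $d_1,\dots,d_k$. Call the result $H$, and define

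$$
{\cal A}(H)=M_{\sigma_0}\,j_{d_1}\cdots j_{d_k}\,e^{-\frac12\int Y_\sigma dt},\qquad
m(H)=\frac{|{\cal A}|^2F}{\|\psi_0\|^2}=\frac{{\rm Re}\langle{\cal A}b|{\cal A}a\rangle}{\|\psi_0\|^2}.\tag{14}
$$

The vector ${\cal A}b$ is $V(h)$ applied to its initial value, so it does not depend on the lines $d_i$. The vector ${\cal A}a$ is obtained in the same way, with each $J$ replaced by $J_{d_i}$. Summing over $d_k$, then $d_{k-1}$, and so on, restores $V(h)$ there too. The remaining sum over $\sigma_0$ is eq. (10) with $O=V^\dagger V$. Thus the sum of $m(H)$ over all labels is exactly $P(h)$.

An emission multiplies $m$ by $W_dF'/F$. Between emissions, the hermiticity of $\Gamma$ and $\sum_dJ_d=J$ give

$$
-\frac{dm}{dt}=\frac{|{\cal A}|^2}{\|\psi_0\|^2}\,{\rm Re}\langle b|\Gamma a\rangle
=\frac{|{\cal A}|^2}{\|\psi_0\|^2}\int dx\sum_d{\rm Re}\langle Jb|J_da\rangle
=m\int dx\sum_dW_d\,\frac{F'}{F}.\tag{15}
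$$

These are the equations for the probability density of a shower with rates $W_dF'/F$. So, whenever $F>0$ and $F'/F\le2$ on all histories, the algorithm with the untruncated ratio generates exactly $P$. In particular, all colour-changing virtual exchanges are accounted for by the modified emission rates.

It remains to control the truncation. At order $z^0$, both steps of the evolution preserve $a=|\sigma\rangle$. They also preserve the unit coefficient of $|\sigma\rangle$ in $b$, because $\sigma+d$ can arise only from $\sigma$. Therefore $F=1+\sum_{r\ge1}F_rz^r$, with real $F_r$.

The partons are pairwise more than $\delta$ apart, so their number is bounded. Moreover, $W_d\ge(1-\cos\delta)/4$ for every line of $\sigma$, while $W_e\le2/(1-\cos\delta)^2$ for every line. Hence $J/j_d$, $J_d/j_d$, $\Gamma$ and the scalar product are matrices of bounded size, polynomial in $z$, with bounded coefficients. The sum of the norms of the Taylor coefficients is submultiplicative, so it is also bounded for their products and exponentials. We conclude that $\sum_{r\ge1}|F_r|\le B$ for some $B\ge1$, uniformly over all histories with $t\le T$. The same bound holds for $F'$.

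On the complex disc $|z|\le1/(2B)$ we then have $|F-1|\le1/2$ and $|F'/F|\le3$. By Cauchy's estimate, the $r$-th Taylor coefficient of $F'/F$ is at most $3(2B)^r$ in modulus. For $N_C\ge8B$, all $w_\sigma$ are therefore positive. Both $F'/F$ and its Taylor polynomial lie in $[0,2]$, and they differ by at most $4(2B/N_C)^{p+1}$.

Run the exact and truncated algorithms with the same random numbers. They give the same event unless some trial is accepted by only one of them. The probability of this is at most

$$
4\,T\,\big(\sup Y_\sigma\big)\,(2B/N_C)^{p+1}.
$$

This proves eq. (13) for $N_C\ge8B$, and enlarging $C$ covers smaller $N_C$.

The improved power in (ii), and statement (iii), both follow from one property of insertions:

$$
\Delta(\sigma+d,\gamma+e)-\Delta(\sigma,\gamma)\in\{0,2\},\quad\text{with the value }0\text{ if }d\text{ and }e\text{ share an end.}\tag{16}
$$

To see this, note that the lines of $\sigma$ and $\gamma$ together form $c$ closed alternating cycles, and that $\Delta=\ell-c$. The insertion raises $\ell$ by one. It splits a cycle in two if $d$ and $e$ lie on the same cycle, and otherwise joins two cycles. Lines that share an end lie on the same cycle, which proves eq. (16).

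Without identical quarks, each initial term $z^r|\gamma\rangle$ of $a$ or $b$ has $r+\Delta(\sigma,\gamma)$ even. For a single quark line this holds because all gluon orderings are permutations of the same parity. Equations (4) and (16) preserve the property, and eq. (5) then makes $F$ even in $z$. This completes (ii).

For (iii), observe that $J_d$ uses only lines that share an end with $d$, and that each swap in $\Gamma$ costs a factor $z$. Hence $a$ remains centred on $\sigma$. We keep its terms of order $r\le p$.

To a term $z^r|\gamma'\rangle$ of $b$, assign the index $r+\Delta(\sigma,\gamma')$. By eqs. (4) and (16), this index never decreases. Since $a$ is centred, eq. (5) and the triangle inequality show that the term contributes to $F$ only at orders not below its index. Terms with index above $p$ can thus be dropped without changing $v$.

Only flows within $p$ swaps of $\sigma$ survive. There are ${\cal O}(\ell^{2p})$ of them, and each is specified by at most $2p$ lines. The operations on them cost the following.

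- An emission requires at most $\ell$ insertions per stored term.
- The exponential in step 2 is a sum over chains of at most $p$ swaps. Each chain gives a divided difference of exponentials, and each $X_{ef}$ is a combination of four $Y_{il}$. In $a$, the ${\cal O}(\ell^{2r})$ terms of order $r$ start chains of at most $p-r$ swaps. In $b$, the ${\cal O}(\ell^{2\Delta})$ flows at distance $\Delta$ end chains of at most $p-\Delta$ swaps. Both counts are ${\cal O}(\ell^{2p})$.
- For the scalar product, apply the at most $\ell$ projectors to $a$, which stays centred. Then pair each term of order $r$ with the flows within $p-r$ swaps of it.

No step exceeds ${\cal O}(\ell^{2p+1})$ operations, which proves (iii).

We turn to (iv), which ensures that the truncation does not spoil the double logarithms at $N_C=3$. The limit in question is the following. Each gluon $k$ is emitted at an angle $\delta^{\eta_k}$, with $0<\eta_k<1$, from a cluster $X$ of earlier partons. Either $X$ is a single parton or its size is a higher power of $\delta$. Its distance from all other partons is a lower power of $\delta$. The emitting line *leaves* $X$, meaning that exactly one of its ends is in $X$. (Other lines have no enhanced rate, and $v\le2$.) We let $\delta\to0$ with $\eta_k$ and $t_k\ln(1/\delta)$ fixed.

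The clusters are the single partons and the sets $X\cup\{k\}$, each enlarged by the gluons later emitted inside it. Any two clusters are nested or disjoint, and each descends from one parent parton.

Let $Q_X$ be the current $J$ with $j_i$ replaced by 1 inside $X$ and by 0 outside. It inserts the gluon, with sign $\pm$, on the lines leaving $X$. In the limit, $J/j_d\to\pm Q_X$. The product of $\Gamma$ and a time interval tends to $\sum_Zc_ZQ_Z^\dagger Q_Z$, where the finite coefficient $c_Z$ comes from the annulus between the cluster $Z$ and its neighbours. By eq. (4), $Q_Z^\dagger Q_Z$ acts on a flow by a multiple of the identity plus swaps of lines leaving $Z$.

On tensors, $Q_Z^\dagger Q_Z$ is $2z$ times the Casimir operator of $Z$. Emission from $X$ preserves the colour representation of every cluster, and $X\cup\{k\}$ inherits that of $X$. So $b$ is always an eigenvector of each $Q_Z^\dagger Q_Z$, with eigenvalue 2 for a gluon parent and $1-z^2$ for a quark or antiquark parent.

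Call a flow *closed* if some cluster has no line leaving it. That cluster is a singlet, so the flow is orthogonal to $b$. Closed flows also stay closed. Indeed, a line leaving $X$ can touch a closed cluster $Z$ only if $X$ lies inside $Z$, and then the swap or insertion takes place within $Z$.

Call a flow *regular* if every cluster forms in it the same consecutive piece of a string as in $\sigma$. Initially, $a$ contains only regular flows. A swap of the two lines leaving a gluon cluster gives a closed flow. On a regular flow, $J_d/j_d$ tends to the insertion $I$ next to $X$, on the side where $d$ leaves. This is because $\lambda_{de}\to1$ for the line $e$ leaving on that side, the competing line of $\sigma$ not being enhanced. The result is again regular. Hence $a$ contains only regular and closed flows, and only the former contribute to $F$ and $F'$.

For a quark or antiquark cluster, $I=\pm Q_X$, which gives $F'=(1-z^2)F$. For a gluon cluster, let $U$ be its product of colour matrices. Then $Q_X$ acts as $U\to\sqrt z\,[U,\tau^A]$, and $I$ acts as $U\to\sqrt z\,U\tau^A$ or $U\to\sqrt z\,\tau^AU$. The Fierz identity gives

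$$
z[U,\tau^A]\tau^A=-z\,\tau^A[U,\tau^A]=U-z\,({\rm Tr}\,U)\,{\bf 1}.
$$

Thus $\pm Q_X^\dagger I=\frac12Q_X^\dagger Q_X$ on regular flows, and $F'=F$. Both relations hold identically in $z$, so they survive truncation at any $p\ge2$. This proves (iv).

As an illustration, we give the veto factors at $p=2$ for an emission at $t=0$ from a $q\bar qgg$ event in the flow $+$. Write $\mu=\mu_{+-}$, so that $F=1-z^2(2+{\rm Re}\,\mu)$ to this order. The overlap of two three-gluon orderings is $1-3z^2$ if they coincide. It is $-z^2$ if they differ by an exchange of neighbours, $+z^2$ if one is the reverse of the other, and ${\cal O}(z^4)$ otherwise. Equation (12) then yields

$$
v_{31}=1-z^2\,{\rm Re}\,\frac{j_{32}-\mu j_{24}}{j_{31}},\qquad
v_{12}=1-z^2\,{\rm Re}\,\frac{j_{34}}{j_{12}},\qquad
v_{24}=1-z^2\,{\rm Re}\,\frac{j_{14}-\mu j_{31}}{j_{24}}.\tag{17}
$$

Their sum, weighted by $W_d$, is $W_++z^2[(1+{\rm Re}\,\mu)(W_L-W_-)-W_{34}]$. Combining the two flows with the weights (1) gives a pattern proportional to

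$$
|M_+|^2W_++|M_-|^2W_-+z^2\Big[|M_++M_-|^2(W_L-W_+-W_-)-\big(|M_+|^2+|M_-|^2\big)W_{34}\Big].\tag{18}
$$

As a check, this agrees through order $z^2$ with $\langle\psi_0|J^\dagger J|\psi_0\rangle/(1-z^2)$, evaluated directly from the unintegrated form of eq. (7). At later times, step 2 mixes $|L\rangle$ into $a$ and $b$, and the veto factors generate the term (8).

The start of the algorithm can also be postponed. Suppose that the first $n_0$ gluons are generated from the exact colour state, as in Ref. [6], at a cost independent of the later multiplicity. The amplitude is then $\sum_H{\cal A}(H)\,a(H)$, with the untruncated vectors $a$. This again has the form (6), with uniformly bounded Taylor coefficients, so statements (i)–(iii) continue to hold from that point. In addition, the first $n_0$ emissions are now exact at $N_C=3$.

Some ingredients of the construction are borrowed. Ordering colour states by swaps plus explicit powers of $1/N_C$ is the counting of Refs. [11–13]. Vetoes that correct colour factors appear in Refs. [7,10]. The quantity $m(H)$ is a quasi-probability of the type studied by Goldstein and Page [19]. What is new is the division (11) of the current. It keeps the amplitude centred on a single classical flow while respecting the balance (15) between real and virtual terms, and so turns the $1/N_C$ expansion into a local acceptance probability. Unlike in the unweighting of completed events, no event is ever discarded.

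To summarise, the ${\cal O}(\alpha_s^2)$ interface of Ref. [1] is exact in colour for the four hard partons, but only correct at leading colour for their soft radiation. The algorithm above extends the accuracy to any number of soft gluons and any fixed order in $1/N_C$. For $q\bar qgg$ and $p=2$, the error falls from ${\cal O}(1/N_C^2)$ to ${\cal O}(1/N_C^4)$, with unit weights and ${\cal O}(\ell^5)$ operations per trial. Since eq. (13) holds for every set of events, it covers global and non-global observables alike.

We close with the limits of the result. The constant $C$ depends on $\delta$ and $T$, and we have not shown that it stays finite as $\delta\to0$. Equation (13) establishes that the coefficients of $1/N_C^r$, for $r\le p$, are exact at every cut-off. It does not give a useful numerical bound at $N_C=3$. There $v$ will sometimes have to be brought back into $[0,2]$, and only an implementation can tell how much this matters. We have performed no simulation. Finally, recoil, hard-collinear splittings and quark masses lie outside eq. (3), and they must be added before the method can be used in a complete event generator.
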